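\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{prob}{Open Problems}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ramsey graphs for a pair of cycles]{On the order and size of Ramsey graphs for a pair of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $3\le \ell\le n$ and $1/n\le\eta\le 1$. We estimate the least number of edges in a Ramsey graph for $(C_n,C_\ell)$ with at most $(1+\eta)r(C_n,C_\ell)$ vertices. For odd $\ell$ it is $\Theta(n/\eta)$. For even $\ell$ it lies between $\Omega(\ell/\eta+n\log(2/\eta))$ and $O(\ell/\eta+n\log^2(2/\eta))$. We also answer two questions on restricted size Ramsey numbers.
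\end{abstract}

\maketitle

\section{Introduction}

The notation $G\to(H_1,H_2)$ means that, however the edges of $G$ are colored blue and red, there is a blue copy of $H_1$ or a red copy of $H_2$. The smallest order of such a graph $G$ is the {\bf Ramsey number} $r(H_1,H_2)$, and its smallest size is the {\bf size Ramsey number} $\hat r(H_1,H_2)$. If only graphs of order $r(H_1,H_2)$ are allowed, the smallest size is called the {\bf restricted size Ramsey number} $r^*(H_1,H_2)$.

We ask how small the order and the size of $G$ can be at the same time when both graphs are cycles. By the theorem of Rosta~\cite{R} and of Faudree and Schelp~\cite{FS}, for $n\ge\ell\ge3$ and $n\ge5$ we have
\begin{equation}\label{eq:r}
r(C_n,C_\ell)=\begin{cases}
2n-1&\text{if $\ell$ is odd,}\\
n+\ell/2-1&\text{if $\ell$ and $n$ are even,}\\
\max\{n+\ell/2-1,\,2\ell-1\}&\text{if $\ell$ is even and $n$ is odd.}
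\end{cases}
\end{equation}
Linear bounds on $\hat r(C_n,C_\ell)$ for $\ell$ at least logarithmic in $n$ are due to Haxell, Kohayakawa, and {\L}uczak~\cite{HKL} and to Javadi, Khoeini, Omidi, and Pokrovskiy~\cite{JKOP} (see \cite{BDS,WW} for recent work with many colors). In fact $\hat r(C_n,C_\ell)=O(n)$ for all $\ell\le n$, because the square of the $n$-vertex path $P_n$ is pancyclic and, by Clemens et al.~\cite{CJK}, has linear size Ramsey number. These results do not bring the order of $G$ close to $r(C_n,C_\ell)$.

For $\ell=n$ this was achieved with random graphs. Following Letzter's work on paths~\cite{Let}, Krivelevich, Kronenberg, and Mond~\cite{KKM} showed that $(1+\eta)r(C_n,C_n)$ vertices and $A_\eta n$ edges suffice, and Ara\'ujo, Pavez-Sign\'e, and Sanhueza-Matamala~\cite{APS} obtained $A_\eta=O(1/\eta)$. Bednarska-Bzd\k{e}ga and {\L}uczak~\cite{BL} proved that $(1+\eta)r(C_n,C_\ell)$ vertices and $A_\eta n$ edges suffice for every \emph{even} $\ell\le n$, with an unspecified constant $A_\eta$ coming from the Regularity Lemma.

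Our main result removes the parity assumption from their theorem and gives the best possible order of $A_\eta$. Throughout, $\log$ is the binary logarithm, and $O$, $\Omega$, $\Theta$ hide absolute constants only.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that for all $0<\eta\le1$ and $n\ge\ell\ge3$ some graph $G$ with at most $(1+\eta)r(C_n,C_\ell)$ vertices and at most $An/\eta$ edges satisfies $G\to(C_n,C_\ell)$. If $\ell$ is even, then $A\big(\ell/\eta+n\log^2(2/\eta)\big)$ edges suffice.

Conversely, if $\eta\ge1/n$, then every graph $G\to(C_n,C_\ell)$ with at most $(1+\eta)r(C_n,C_\ell)$ vertices has $\Omega(n/\eta)$ edges when $\ell$ is odd, and $\Omega\big(\ell/\eta+n\log(2/\eta)\big)$ edges when $\ell$ is even.
\end{theorem}

Here $\eta$ may depend on $n$, so our estimates reach the restricted size Ramsey number. For odd $\ell$ and large $n$ this number equals $\lceil(n+1)(2n-1)/2\rceil$, as shown by {\L}uczak, Polcyn, and Rahimi~\cite{LPR}. For $\ell=2d$ and $n\ge64d$, the bounds of~\cite{BL} are
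$$n\max\Big\{\frac{d+1}2,\frac{\log(n/d)}{8\log\log(n/d)}\Big\}\le r^*(C_n,C_{2d})\le20dn\log(n/d)\,,$$
together with $r^*(C_n,C_{2d})\le20dn$ for large $d\ge10^{15}\sqrt{n\ln n}$. That paper asks for the least $a_1$ such that the bound $20dn$ holds whenever $2d\ge n^{a_1+\eta}$, for fixed $\eta>0$ and large $n$. It also asks about the growth of $r^*(C_n,C_4)$ and $r^*(P_n,P_4)$. We show that $a_1=0$ and find the order of both numbers.

\begin{theorem}\label{thm:main2}
For $d\ge2$ and $n\ge3d$,
$$\frac n{32}\log\frac n{2d}\le r^*(C_n,C_{2d})\le18dn+O\big(n\log^2(n/d)\big)\,.$$
In particular, $r^*(C_n,C_{2d})\le20dn$ once $d$ exceeds a suitable constant multiple of $\log^2n$. Moreover, $r^*(C_n,C_4)=\Theta(n\log n)$ and $r^*(P_n,P_4)=\Theta(n\log n)$.
\end{theorem}

We make no attempt to optimize the absolute constants, which are very large.

It is more convenient to count the spare vertices directly. Let $\hat r_m(C_n,C_\ell)$ be the smallest size of a graph $G\to(C_n,C_\ell)$ with fewer than $r(C_n,C_\ell)+m$ vertices, so that $\hat r_1=r^*$. Most of the paper is devoted to the following estimates.

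\begin{theorem}\label{thm:main3}
Let $n\ge\ell\ge3$, $1\le m\le n$, and $L=\log(2n/m)$. If $\ell$ is odd, then
$$\hat r_m(C_n,C_\ell)=\Theta(n^2/m)\,.$$
If $\ell$ is even, then
$$\Omega\Big(\frac{n\ell}m+nL\Big)\le\hat r_m(C_n,C_\ell)\le O\Big(\frac{n\ell}m+nL\min\{\ell,L\}\Big)\,.$$
\end{theorem}

The paper is organized as follows. Section~\ref{s:joined} provides tools for finding paths of prescribed length. The lower bounds of Theorem~\ref{thm:main3} are proved in Section~\ref{s:lower}. The upper bounds are proved in Section~\ref{s:short} for $\ell\le cn$ and in Section~\ref{s:long} for $\ell\ge cn$, where $c=10^{-70}$. Since $n\le\hat r_m(C_n,C_\ell)\le\binom{2n}2$, in proving Theorem~\ref{thm:main3} we may assume that $n$ is larger than any given absolute constant. Theorems~\ref{thm:main} and~\ref{thm:main2} are deduced in Section~\ref{s:proofs}, and the last section describes what remains open.

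\section{Paths in joined pairs}\label{s:joined}

We use two results of Pokrovskiy and Sudakov: the main theorem of~\cite{PS}, and Lemma~3.7 of that paper, which is also a key tool in~\cite{BL}.

\begin{theorem}\label{thm:PS}
If $m_1\le\dots\le m_k$, $m_i\ge i^{22}$ for all $i$, and $n\ge10^{60}m_k$, then
$$r(C_n,K_{m_1,\dots,m_k})=(k-1)(n-1)+m_1\,.$$
\end{theorem}

\begin{lemma}\label{l:PS}
Let $k\ge8$ and $t\ge2\cdot10^{49}k$. Suppose that the complement of a graph $G$ contains no $K_{k,k}$, and that $|Z\cup N(Z)|\ge t$ whenever $|Z|\ge k$. If $G$ has an $x$--$y$ path on at least $8k$ vertices, then it has an $x$--$y$ path on exactly $t$ vertices.
\end{lemma}

We also need a bipartite counterpart of Lemma~\ref{l:PS}, in which the loss on one side is much smaller than on the other. For disjoint vertex sets $S,T$, the {\bf pair} $(S,T)$ is the bipartite graph formed by the edges between them. It is {\bf $(a,b)$-joined} if there is an edge between every $a$ vertices of $S$ and every $b$ vertices of $T$. This property passes to subsets of $S$ and $T$. In the whole section $1\le a\le b$ are integers.

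We start with the standard depth-first search argument (see Ben-Eliezer, Krivelevich, and Sudakov~\cite{BKS}).

\begin{lemma}\label{l:dfs}
If $(S,T)$ is $(a,b)$-joined and $1\le j\le\min\{|S|-2a,|T|-2b\}$, then $(S,T)$ contains a path on $2j$ vertices.
\end{lemma}

\begin{proof}
During a depth-first search the vertices are split into finished ones, unvisited ones, and the current path, and no finished vertex is adjacent to an unvisited one. Stop as soon as $a$ vertices of $S$ or $b$ vertices of $T$ are finished. In the first case $T$ has fewer than $b$ finished and fewer than $b$ unvisited vertices, so the path has more than $j$ vertices in $T$. In the second case it has more than $j$ vertices in $S$. Either way it has at least $2j$ vertices.
\end{proof}

The usual way to control the length of a path is to attach trees with many leaves to its ends (see, e.g., \cite{APS,BL}). For our purposes breadth-first search trees are enough.

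\begin{lemma}\label{l:bfs}
Let $(S,T)$ be $(a,b)$-joined, with $|S|=8a$ and $|T|=8b$. Then there are $h\le8a$, a set $X\subseteq S$ of size $a$, and a set $Y\subseteq T$ of size $b$, such that every $x\in X$ and $y\in Y$ are the ends of a path on $2h$ vertices in $(S,T)$.
\end{lemma}

\begin{proof}
Split the pair into $(S_1,T_1)$ and $(S_2,T_2)$, with $|S_i|=4a$ and $|T_i|=4b$. By Lemma~\ref{l:dfs}, some component $K_i$ of $(S_i,T_i)$ has at least $a$ vertices in $S_i$, and hence more than $3b$ in $T_i$. So there is an edge $uv$ with $u\in K_1\cap S_1$ and $v\in K_2\cap T_2$.

Let $\rho$ be the least radius for which the ball around $u$ in $(S_1,T_1)$ has at least $a$ vertices in $S_1$. The ball of radius $\rho+1$ misses fewer than $b$ vertices of $T_1$, so the ball of radius $\rho+2$ misses fewer than $a$ vertices of $S_1$. Thus more than $2a$ vertices of $S_1$ are at distance $\rho$ or $\rho+2$ from $u$. Let $X$ consist of $a$ of them, all at the same distance. In the same way we find a set $Y$ of $b$ vertices of $T_2$ at a common distance from $v$ in $(S_2,T_2)$. Shortest paths to $u$ and to $v$, together with $uv$, give the required paths. Each of them has $h$ vertices in $S$, so $h\le8a$.
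\end{proof}

\begin{lemma}\label{l:res}
Let $(S,T)$ be $(a,b)$-joined, with $|S|\ge16a$ and $|T|\ge16b$. Then there is a set $R\subseteq S\cup T$, called a {\bf reserve} of the pair, such that $|R\cap S|\le18a$, $|R\cap T|\le18b$, and the following holds. Whenever $x\in S'\subseteq S\setminus R$, $y\in T'\subseteq T\setminus R$, and
$$18a\le j\le\min\{|S'|-2a,\,|T'|-2b\}\,,$$
the pair contains an $x$--$y$ path on $2j$ vertices, all of them in $S'\cup T'\cup R$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:bfs} to two disjoint subpairs to get $h_1,X_1,Y_1$ and $h_2,X_2,Y_2$. Put into $R$ all vertices of the two subpairs. For $i=1,2$, add the fewer than $a$ vertices of $S$ with no neighbor in $Y_i$, and the fewer than $b$ vertices of $T$ with no neighbor in $X_i$.

By Lemma~\ref{l:dfs}, the pair $(S'\setminus\{x\},T'\setminus\{y\})$ contains a path $Q$ on $2(j-h_1-h_2-1)$ vertices. Go from $x$ to $Y_1$, cross the first subpair to a vertex of $X_1$ adjacent to the end of $Q$ in $T'$, and follow $Q$. Then go to $Y_2$, cross the second subpair to a neighbor of $y$ in $X_2$, and finish at $y$. This path has $2j$ vertices.
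\end{proof}

\begin{cor}\label{cor:cycle}
Let $(S,T)$ be $(a,b)$-joined, $j\ge18a$, $|S|\ge j+20a$, and $|T|\ge j+20b$. Then there are $S'\subseteq S$ and $T'\subseteq T$, each with more than $j$ elements, such that $(S,T)$ contains an $x$--$y$ path on $2j$ vertices for all $x\in S'$ and $y\in T'$. Moreover, $(S,T)$ contains $C_{2j}$.
\end{cor}

\begin{proof}
Take $S'=S\setminus R$ and $T'=T\setminus R$. For the cycle, let $xy$ be an edge between them.
\end{proof}

Sparse joined graphs are supplied by the next fact.

\begin{fact}\label{f:random}
Let $U\subseteq W$, $|U|\ge\max\{3,b\}$, and
$$p=\min\Big\{1,\ \frac1b\Big(\ln\frac{|W|}{|U|}+\frac{2|U|}a\Big)\Big\}\,.$$
There is a graph on $W$ with at most $2p|U||W|$ edges in which $(S,T)$ is $(a,b)$-joined for all disjoint $S\subseteq W$ and $T\subseteq U$.
\end{fact}

\begin{proof}
Choose each possible edge meeting $U$ independently with probability $p$. The case $p=1$ is trivial. Otherwise, since $\binom{|W|}a\le(e|W|/a)^a\le(|W|/|U|)^ae^{|U|}$, some pair fails to be joined with probability at most
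$$\binom{|W|}a2^{|U|}e^{-pab}\le(2/e)^{|U|}<1/2\,.$$
By Markov's inequality, there are too many edges with probability at most $1/2$.
\end{proof}

\section{Lower bounds for $\hat r_m(C_n,C_\ell)$}\label{s:lower}

The terms $n^2/m$ and $n\ell/m$ come from the colorings used for random graphs in~\cite{APS} (see also~\cite{BL} for $m=1$).

\begin{fact}\label{f:lower}
Let $n\ge5$. Then $\hat r_m(C_n,C_\ell)\ge n^2/(2m)$ for odd $\ell$, and $\hat r_m(C_n,C_\ell)\ge n\ell/(4m)$ for even $\ell$.
\end{fact}

\begin{proof}
Let $G\to(C_n,C_\ell)$. After adding isolated vertices, $G$ has $N=r(C_n,C_\ell)+m-1$ vertices. If $Z$ consists of $m$ vertices of smallest degree, then $e(G)\ge n|N(Z)|/(2m)$. By~\eqref{eq:r}, one of two cases occurs.

In the first case one of the two cycles is odd, the other has length $k$, and $N=2k-2+m$. Here $k=n$ if $\ell$ is odd, and $k=\ell$ otherwise. We claim that $e(G)\ge nk/(2m)$. For $m\ge k$ this follows from $e(G)\ge n$. Suppose that $m<k$ and $|N(Z)|<k$. Split $V(G)\setminus Z$ into sets $V_1,V_2$ of size $k-1$, where $N(Z)\setminus Z\subseteq V_2$. Give the edges between $V_2$ and $V_1\cup Z$ the color of the odd cycle, and the remaining edges the other color. The first color class is bipartite, and all components of the second have fewer than $k$ vertices. This contradiction proves the claim.

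In the second case $\ell=2d$ and $N=n+d-2+m$, and we may assume that $m<n$. If $|N(Z)|<d$, take a set of $d-1$ vertices outside $Z$ containing $N(Z)\setminus Z$, and color red exactly the edges which meet it. There is no red $C_{2d}$, and every blue component has fewer than $n$ vertices. Hence $|N(Z)|\ge d$.
\end{proof}

For the logarithmic term we test $G$ on random sets of many densities and observe that each vertex is useful at essentially one of them. Such a summation over scales is familiar from lower bounds for superconcentrators of depth two (see Pippenger~\cite{Pip}).

\begin{lemma}\label{l:log}
Let $G$ have $N=n+b-1$ vertices, where $b\ge1$. Suppose that there is a blue $P_n$ in every coloring of $G$ whose red edges form a forest of stars. Then
$$e(G)\ge\frac N{32}\log\frac N{2b}\,.$$
\end{lemma}

\begin{proof}
For $S\subseteq V(G)$, let $X$ be the set of vertices whose closed neighborhood contains at least two elements of $S$. The set $I=S\setminus X$ is independent. Color red exactly the edges between $I$ and $V(G)\setminus(I\cup X)$. Every vertex of the latter set has at most one neighbor in $I$, so the red graph is a forest of stars. All blue neighbors of $I$ lie in $X$, so a blue path has at most $|X|+1$ vertices in $I$. Thus $|I|-|X|-1\le N-n$, which gives $|S|\le2|X|+b$.

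Now put each vertex into $S$ independently with probability $p\ge2b/N$. A vertex $v$ of degree $d_v$ belongs to $X$ with probability at most $\binom{d_v+1}2p^2\le d_v^2p^2$. Taking expectations, we get
$$\frac N4\le\sum_v\min\{1/p,\,pd_v^2\}\,.$$
Sum this over $p=2^{-i}$, where $0\le i\le\log(N/(2b))$. Since $\sum_{i\ge0}\min\{2^i,2^{-i}d_v^2\}\le4d_v$, we obtain $\frac N4\log\frac N{2b}\le8e(G)$.
\end{proof}

To finish the proof of the lower bounds in Theorem~\ref{thm:main3}, we check that $\hat r_m(C_n,C_{2d})=\Omega(nL)$. If $n<3d$, then $L\le2n/m\le6d/m$, and Fact~\ref{f:lower} suffices. If $n\ge3d$, then Lemma~\ref{l:log} applies with $b=d+m-1$, and
$$nL\le n\log\frac N{2b}+2n+n\log\Big(1+\frac dm\Big)\,.$$
Each term on the right is $O(\hat r_m(C_n,C_{2d}))$, the last one by Fact~\ref{f:lower}.

\section{Upper bounds for $\hat r_m(C_n,C_\ell)$ when $\ell$ is small}\label{s:short}

In this section $\ell\le cn$. We may also assume that $m\le cn$, because $\hat r_m$ does not increase with $m$, while replacing $m$ by $\min\{m,\lfloor cn\rfloor\}$ changes our bounds by a constant factor.

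For odd $\ell$ we build a graph which has a cycle $C_\ell$ inside every copy of a certain complete tripartite graph on its vertex set. We place small gadgets on random sets of vertices, as was done for a different purpose in~\cite{BDS}, and then attach every vertex to random gadgets.

\begin{lemma}\label{l:odd}
If $\ell$ is odd and $\ell,m\le cn$, then $\hat r_m(C_n,C_\ell)=O(n^2/m)$.
\end{lemma}

\begin{proof}
Let $V$ be a set of $N=2n-2+m$ vertices, and put
$$k=\lfloor10^{-60}n\rfloor,\qquad M=\lceil32\ell N/k\rceil,\qquad q=\lceil2N/\ell\rceil\,.$$
Note that $M\le N$ and $M=O(\ell)$. Choose $M$-element sets $B_1,\dots,B_q\subseteq V$, called blocks, independently and uniformly at random. For disjoint $k$-sets $X,Y$, a block is {\bf good} if it contains at least $\ell$ vertices of each of them. By Chernoff's bound for the hypergeometric distribution (see \cite[Chapter~2]{JLR}), a block fails to be good with probability at most $2e^{-4\ell}$. So at least half of the blocks fail with probability at most
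$$2^q(2e^{-4\ell})^{q/2}\le e^{-\ell q}\le e^{-2N}.$$
There are at most $3^N$ choices of $X,Y$. Hence we can fix the blocks so that, for every choice, at least half of them are good.

Let $j=(\ell-1)/2$ and $a=\max\{1,\lfloor j/20\rfloor\}$. On each block place the graph from Fact~\ref{f:random} with $U=W=B_i$ and $b=a$. It has $O(\ell)$ edges, so these graphs have $O(n)$ edges in total. Call $x\in X$ and $y\in Y$ {\bf linked} if they are the ends of a path on $\ell-1$ vertices in the pair $(X,Y)$. Every good block contains at least $(\ell/2)^2$ linked pairs. Indeed, for $a=1$ the block is a clique, and for $a>1$ Corollary~\ref{cor:cycle} applies.

A {\bf trial} consists of choosing a random block and then two independent random vertices $x,y$ in it. For given $X,Y$, it yields a linked pair with probability at least $\beta=\ell^2/(8M^2)=\Omega(1)$. For each $z\in V$ perform $D=\lceil2N/(\beta m)\rceil$ independent trials, and join $z$ to all the chosen vertices other than itself. The resulting graph $G$ has $O(n+DN)=O(n^2/m)$ edges.

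Let $X,Y,Z$ be disjoint sets of sizes $k,k,m$. The probability that no trial of a vertex of $Z$ yields a linked pair is at most $(1-\beta)^{Dm}\le e^{-2N}$, and there are at most $4^N$ such triples. So we can fix $G$ in which, for every triple, there is a copy of $C_\ell$ each of whose edges joins two different sets among $X,Y,Z$.

Now color $G$ with no blue $C_n$. By Theorem~\ref{thm:PS}, $r(C_n,K_{m,k,k})=N$. Hence, for some triple $X,Y,Z$, no blue edge joins two different sets. The corresponding $C_\ell$ is red.
\end{proof}

For even $\ell$ we use the following gadget.

\begin{lemma}\label{l:gadget}
Let $\ell=2d\ge4$, $1\le\mu\le d$, $U\subseteq W$, and $\ell\le|U|\le10^{51}\ell$. There is a graph $F(U,W,\mu)$ on $W$ with
$$O\Big(|W|\min\Big\{\ell,\ \frac\ell\mu+\log\frac{|W|}\ell\Big\}\Big)$$
edges in which $(S,T)$ contains $C_\ell$ for all disjoint $S\subseteq W$ and $T\subseteq U$ with $|S|\ge d+\mu-1$ and $|T|\ge\ell$.
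\end{lemma}

\begin{proof}
If $\mu\le20$, take all edges meeting $U$. Otherwise use Fact~\ref{f:random} with $a=\lfloor(\mu-1)/20\rfloor$ and $b=\lfloor d/20\rfloor$, and apply Corollary~\ref{cor:cycle} with $j=d$.
\end{proof}

Our construction superimposes two arrangements of clusters which appear separately in~\cite{BL}: a cycle and the closure of a binary tree. Each cluster passes the vertices missed by its blue path to its parent, so vertices are lost only at the roots. The dense gadgets are then needed only at the roots as well.

\begin{lemma}\label{l:even}
If $\ell=2d$ and $\ell,m\le cn$, then $\hat r_m(C_n,C_\ell)=O(n\ell/m+nL\min\{\ell,L\})$.
\end{lemma}

\begin{proof}
Put
$$\mu=\min\{m,d\},\qquad\rho=\max\{1,\lfloor m/\ell\rfloor\},\qquad N=n+\rho(d+\mu-2)\,.$$
Then $N\le n+d+m-2<r(C_n,C_\ell)+m$. Let $M=10^{50}\ell$ and $q=\lfloor N/M\rfloor$, so that $q\ge\max\{3,\rho\}$. Split $N$ vertices into clusters $V_1,\dots,V_q$ of sizes between $M$ and $2M$, with indices taken modulo $q$.

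Arrange the indices into $\rho$ disjoint rooted trees, in which every node has at most two children, and every tree has at most $\lceil q/\rho\rceil=O(n/m)$ nodes and height $O(L)$. Let $W_i$ be the union of $V_i$ and the clusters of all descendants of $i$. Put $\mu_i=\mu$ if $i$ is a root and $\mu_i=d$ otherwise, and let $\lambda_i=d+\mu_i-2<\ell$. We define $G$ as the union, over all $i$, of the graphs
$$F(V_i,W_i,\mu_i)\qquad\text{and}\qquad F(V_i\cup V_{i+1},V_i\cup V_{i+1},d)\,.$$
The graphs of the second kind have $O(n)$ edges in total. Every vertex lies in $O(L)$ sets $W_i$, exactly one of which belongs to a root, and $\log(|W_i|/\ell)=O(L)$. Since $\ell/\mu\le\ell/m+2$, the roots contribute $O(n\ell/m+nL)$ edges. The other nodes contribute $O(nL\min\{\ell,L\})$ edges.

Color $G$ with no red $C_\ell$. Then any two disjoint $\ell$-subsets of $V_i\cup V_{i+1}$ are joined by a blue edge. By Lemma~\ref{l:dfs}, each $V_i$ contains a blue path $Q_i$ on $26\ell$ vertices. Choose a blue edge $y_ix_{i+1}$ from the last $\ell$ vertices of $Q_i$ to the first $\ell$ vertices of $Q_{i+1}$. Then $V_i$ contains a blue $x_i$--$y_i$ path on at least $24\ell$ vertices.

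We now process the nodes, children before parents. At node $i$ we construct a blue $x_i$--$y_i$ path $Q'_i$ and a set $Y_i\subseteq W_i$ of $\lambda_i$ vertices not used so far. Let $X_i$ be the union of $V_i$ and the sets $Y_j$ of the children $j$ of $i$, so that $|X_i\setminus V_i|\le2\ell$. Every $Z\subseteq X_i$ with $|Z|\ge3\ell$ has at least $\ell$ vertices in $V_i$. By the property of $F(V_i,W_i,\mu_i)$, at most $\lambda_i$ vertices of $X_i\setminus Z$ have no blue neighbor in $Z$. Hence Lemma~\ref{l:PS} applies to the blue graph on $X_i$, with $k=3\ell$ and $t=|X_i|-\lambda_i\ge M-\ell$. It gives a path $Q'_i$ on exactly $t$ vertices, and we put $Y_i=X_i\setminus V(Q'_i)$.

The paths $Q'_i$ are disjoint and cover all vertices except the sets $Y_i$ of the roots. With the edges $y_ix_{i+1}$ they form a blue cycle on $N-\rho(d+\mu-2)=n$ vertices.
\end{proof}

\section{Upper bounds for $\hat r_m(C_n,C_\ell)$ when $\ell$ is large}\label{s:long}

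If $\ell\ge cn$, then $n^2/m=O(n\ell/m)$. So the following lemma completes the proof of Theorem~\ref{thm:main3}.

\begin{lemma}\label{l:long}
If $cn\le\ell\le n$ and $1\le m\le n$, then $\hat r_m(C_n,C_\ell)=O(n^2/m)$.
\end{lemma}

For $\ell=n$ this follows from~\cite{APS}, and we keep the plan of that paper: the Regularity Lemma reduces the problem to nearly extremal colorings of a random graph, which are then treated separately. The new steps are a stability statement for all lengths and parities, and a treatment of the extremal colorings by Theorem~\ref{thm:PS} and Lemma~\ref{l:res}.

For $0<p\le1$, the {\bf scaled density} of a pair is $d_p(X,Y)=e(X,Y)/(p|X||Y|)$. The pair is {\bf $(p,\eps)$-regular} if $|d_p(X',Y')-d_p(X,Y)|\le\eps$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. We need the two-color form of the sparse Regularity Lemma of Kohayakawa and R\"odl (see \cite{K,HKL}).

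\begin{lemma}\label{l:reg}
For every $\eps>0$ there are $\xi>0$, $t_0$, and $N_0$ with the following property. Let $0<p\le1$, and let $G_1,G_2$ be graphs on the same $N\ge N_0$ vertices, in each of which $d_p(X,Y)\le2$ for all disjoint $X,Y$ of size at least $\xi N$. Then, for some $1/\eps\le t_*\le t_0$, there are $t_*$ disjoint clusters of equal size which cover all but at most $\eps N$ vertices, such that all but at most $\eps t_*^2$ pairs of clusters are $(p,\eps)$-regular in both graphs.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:long}]
Let $\delta>0$ be a sufficiently small absolute constant and $\eps=\delta^2/100$. Take $\xi$ and $t_0$ from Lemma~\ref{l:reg}, decreasing $\xi$ so that $\xi\le\min\{\eps,1/(2t_0)\}$. We may assume that $n$ is large and $m\ge24$, as otherwise a complete graph suffices. Put
$$a=\min\{\lfloor m/24\rfloor,\lfloor\xi n\rfloor\},\qquad N=r(C_n,C_\ell)+23a,\qquad p=\min\{1,24/(\xi a)\}\,.$$
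There is a graph $G$ with $N$ vertices and at most $pN^2=O(n^2/m)$ edges such that
\begin{equation}\label{eq:unif}
1/2\le d_p(X,Y)\le2\quad\text{for all disjoint $X,Y$ with $|X|\ge a$ and $|Y|\ge\xi N$.}
\end{equation}
Indeed, this is trivial for $p=1$. Otherwise, by Chernoff's bound, the random graph $G(N,p)$ violates~\eqref{eq:unif} with probability at most $3^N\cdot2e^{-2N}$, and it has too many edges with probability at most $1/2$.

Suppose that $G\not\to(C_n,C_\ell)$. To treat the colors symmetrically, we write $G_1,G_2$ for the color classes and $n_1,n_2$ for the corresponding lengths, so that $G_i$ contains no $C_{n_i}$. We have $n_i\ge cN/3$. By~\eqref{eq:r}, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{eq:N}
N\ge n_i+n_j/2+22a,\qquad\text{and}\qquad N\ge2n_i+22a\ \text{ if $n_j$ is odd.}
\end{equation}
In the rest of the proof the constants in $O(\cdot)$ do not depend on $\delta$.

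Apply Lemma~\ref{l:reg}, and discard the at most $\delta t_*/5$ clusters which lie in more than $\delta t_*/10$ irregular pairs. We are left with clusters $V_1,\dots,V_t$ of a common size $w\ge\xi N$, where $(1-\delta)N\le tw\le N$. Let $\Gamma$ be the graph on $\{1,\dots,t\}$ whose edges are the pairs regular in both colors. Let $\Gamma_i$ consist of those edges of $\Gamma$ whose scaled density in $G_i$ exceeds $\eps$. By~\eqref{eq:unif}, $\Gamma=\Gamma_1\cup\Gamma_2$; an edge may belong to both graphs. Put
$$\sigma=\delta t,\qquad x_i=n_it/N\ge ct/3\,.$$
Then $\sigma\ge2$, and every vertex of $\Gamma$ has more than $t-\sigma$ neighbors.

The first claim is a form of the connected matching method of {\L}uczak~\cite{L}.

\begin{claim}\label{cl:match}
If a component of $\Gamma_i$ has a matching covering at least $x_i+2\sigma$ vertices, then this component is bipartite and $n_i$ is odd.
\end{claim}

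\begin{proof}
Suppose not, and let $u_1v_1,\dots,u_qv_q$ be the matching, with indices modulo $q$. Let $k=\lceil\eps w\rceil$. Since $n$ is large, $t^2\le k\le2\eps w$. Every edge of $\Gamma_i$ gives a $(k,k)$-joined pair in $G_i$. Fix a reserve in each pair $(V_{u_s},V_{v_s})$.

For each $s$ choose a walk from $v_s$ to $u_{s+1}$ in $\Gamma_i$, so that the total number $g$ of inner vertices of these walks has the parity of $n_i$. This is automatic if the component is bipartite and $n_i$ is even, while in a non-bipartite component walks of both parities are available. Taking shortest walks of the chosen parities, we ensure that no walk visits a vertex more than twice. So the walks have at most $t^2\le k$ vertices in total.

We turn the walks, one by one, into disjoint paths of $G_i$ avoiding the reserves. To do so, choose disjoint sets of $2k$ available vertices in the consecutive clusters of the walk. By induction, more than $k$ vertices of each set can be reached from the first set by a path through the preceding sets.

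Now Lemma~\ref{l:res} joins the two ends lying in $V_{u_s}$ and $V_{v_s}$ by a path on $2j_s$ vertices which avoids all other vertices used so far, for any $j_s$ with $18k\le j_s\le w-21k$. This gives a cycle of length $g+2\sum_sj_s$. The smallest such length is at most $37kq\le37\eps N<n_i$. The largest is at least
$$2q(w-21k)\ge(1-\delta)(n_i+2\delta N)-42\eps N\ge n_i\,.$$
Hence $G_i$ contains $C_{n_i}$, a contradiction.
\end{proof}

Next we find an almost monochromatic cut in $\Gamma$. As in Figaj and {\L}uczak~\cite{FL}, the main tool is the Tutte--Berge formula.

\begin{claim}\label{cl:stab}
Up to exchanging the colors, there is a set $P\subseteq V(\Gamma)$ such that $|P|=x_1+O(\sigma)$, only $O(\sigma t)$ edges of $\Gamma_1$ leave $P$, and one of the following holds:
\begin{enumerate}
\item[(i)] $t=x_1+x_2/2+O(\sigma)$;
\item[(ii)] $t=2x_1+O(\sigma)$ and $n_2$ is odd.
\end{enumerate}
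\end{claim}

\begin{proof}
The minimum degree of $\Gamma$ gives two observations, valid for $\{i,j\}=\{1,2\}$.
\begin{enumerate}
\item[(a)] If $|X|\ge3\sigma$ and $X$ spans no edge of $\Gamma_j$, then $\Gamma_i[X]$ is connected, contains a triangle, and has a matching which misses fewer than $\sigma$ vertices. By Claim~\ref{cl:match}, $|X|\le x_i+3\sigma$.
\item[(b)] If $X,Y$ are disjoint sets of at least $2\sigma$ vertices with no edge of $\Gamma_j$ between them, then the pair $(X,Y)$ is connected in $\Gamma_i$ and has a matching with at least $\min\{|X|,|Y|\}-\sigma$ edges.
\end{enumerate}

Suppose first that in some color, say the second, a component has a matching covering at least $x_2+2\sigma$ vertices. By Claim~\ref{cl:match}, $n_2$ is odd, so $x_1\le t/2$ by~\eqref{eq:N}. Moreover, the component is bipartite, with classes $P,Q$ of size at least $x_2/2$. Let $U$ be the set of the remaining vertices.

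Assume that $|U|\ge2\sigma$. Then $\Gamma_1$ is connected by (b) and non-bipartite by (a). So a maximum matching of $\Gamma_1$ misses a set $I$ of at least $t/2-2\sigma$ vertices. Applying (a) to $I$, we get $I\subseteq U$ and $|P\cup Q|\ge x_2+2\sigma\ge t/2-3\sigma$. Now (b) gives a matching of $\Gamma_1$ covering at least $t-8\sigma$ vertices, contrary to Claim~\ref{cl:match}.

Thus $|U|<2\sigma$. By (a), $|P|,|Q|\le x_1+3\sigma$, so both $|P|$ and $x_1$ equal $t/2+O(\sigma)$. An edge of $\Gamma_1$ between $P$ and $Q$ would create a non-bipartite component with a matching covering at least $t-4\sigma$ vertices. Hence all edges of $\Gamma_1$ which leave $P$ end in $U$, and (ii) holds.

From now on we suppose that, for $i=1,2$, no component of $\Gamma_i$ has a matching covering $x_i+2\sigma$ or more vertices. Some $\Gamma_i$ has a component which misses fewer than $2\sigma$ vertices. Indeed, if $\Gamma_2$ has none, then its components can be grouped into two sets of size at least $2\sigma$, and $\Gamma_1$ is connected by (b). Fix such an $i$, and let $j$ be the other color. Every matching of $\Gamma_i$ covers fewer than $x_i+4\sigma$ vertices. By the Tutte--Berge formula, there is a set $S$ of $s$ vertices such that $\Gamma_i-S$ has at least $s+t-x_i-4\sigma$ components. If $D$ is the largest one, there are at most $t-s-|D|+1$ components, so
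\begin{equation}\label{eq:TB}
2s+|D|\le x_i+5\sigma\,.
\end{equation}

Let $H\subseteq\Gamma_j$ be the graph on $V(\Gamma)\setminus S$ formed by the edges of $\Gamma$ between different components of $\Gamma_i-S$. By~\eqref{eq:N} there are at least $x_j/2-4\sigma$ components, so $H$ is connected by (b). Its minimum degree is at least $t-s-|D|-\sigma$. A connected graph of order $v$ and minimum degree $f$ has a path on $\min\{v,2f+1\}$ vertices, and so a matching covering at least $\min\{v-1,2f\}$ vertices. Therefore
$$t-s\le x_j+3\sigma\qquad\text{or}\qquad t-s-|D|\le x_j/2+2\sigma\,.$$

In the first case $t\ge x_j+x_i/2$ gives $s\ge x_i/2-3\sigma$. By~\eqref{eq:TB}, we get $|D|\le11\sigma$, $s=x_i/2+O(\sigma)$, and $t-s=x_j+O(\sigma)$. Let $P=V(H)$. Any matching of $g$ edges of $\Gamma_j$ between $P$ and $S$ extends greedily, by edges of $H$, to a matching which covers at least $|P|+g-12\sigma$ vertices of one component of $\Gamma_j$. Hence $g=O(\sigma)$, and only $O(\sigma t)$ edges of $\Gamma_j$ leave $P$. So (i) holds with $j$ as the first color.

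In the second case $t\ge x_i+x_j/2$ gives $s+|D|\ge x_i-2\sigma$. By~\eqref{eq:TB}, we get $s\le7\sigma$, $|D|=x_i+O(\sigma)$, and $t=x_i+x_j/2+O(\sigma)$. All edges of $\Gamma_i$ which leave $D$ end in $S$. So (i) holds with $P=D$ and with $i$ as the first color.
\end{proof}

Let $A$ be the union of the clusters in $P$, and let $B=V(G)\setminus A$. Then
\begin{equation}\label{eq:cut}
|A|=n_1+O(\delta N)\qquad\text{and}\qquad e_{G_1}(A,B)=O(\delta pN^2)\,.
\end{equation}
For the second estimate, note that each edge of $\Gamma$ outside $\Gamma_1$ accounts for at most $\eps pw^2$ edges of $G_1$. The other $O(\delta t^2)$ pairs of clusters across the cut, and the at most $\delta N$ vertices outside the clusters, account for $O(\delta pN^2)$ edges by~\eqref{eq:unif}.

Put $b=\lceil\delta^{1/3}N\rceil\ge\xi N\ge a$. Take a maximal family of disjoint $a$-subsets of $B$, each of which sends no edge of $G_2$ to some $b$-subset of $A$. Let $B_0$ be their union and $B'=B\setminus B_0$. By~\eqref{eq:unif}, $e_{G_1}(A,B)\ge pb|B_0|/2$, so~\eqref{eq:cut} gives $|B_0|=O(\delta^{2/3}N)\le b$. By maximality, the pair $(B',A)$ is $(a,b)$-joined in $G_2$. We now consider the two outcomes of Claim~\ref{cl:stab}.

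\smallskip
\emph{Case} (i). Here $N=n_1+n_2/2+O(\delta N)$. Together with $N\ge n_2+n_1/2$, this gives $n_1\ge2N/3-O(\delta N)$. By~\eqref{eq:N}, $n_2=2j$ is even and $j\le N/3+O(\delta N)$. In particular, $|A|\ge j+N/4$. Let $z=|A\cup B_0|-n_1+1$. Then $z\le2b$ and
\begin{equation}\label{eq:z}
|B'|+z=N-n_1+1\ge j+22a+1\,.
\end{equation}
If $z\le2a$, then Corollary~\ref{cor:cycle}, applied to $(B',A)$, gives a copy of $C_{n_2}$ in $G_2$.

So let $z>2a$. By Theorem~\ref{thm:PS}, $r(C_{n_1},K_{z,30b})=|A\cup B_0|$. Hence there are disjoint $Z,T\subseteq A\cup B_0$, of sizes $z$ and $30b$, with no edge of $G_1$ between them. By~\eqref{eq:unif}, the pair $(Z,T)$ is $(a,b)$-joined in $G_2$. Let $R$ be a reserve of $(B',A\setminus Z)$ in $G_2$. Let $T'$ be the set of vertices of $(T\cap A)\setminus R$ which have a $G_2$-neighbor in $B'\setminus R$. Then $|T'|\ge30b-b-18b-b=10b$.

By Lemma~\ref{l:dfs}, the pair $(Z,T')$ contains a path of $G_2$ on $2(z-2a)$ vertices. By the choice of $T'$, we can replace its end in $Z$ by a vertex $x\in B'\setminus R$. We obtain a path $Q$ from $x$ to some $y\in T'$, which avoids $R$ and meets $B'$ only in $x$. Let $j'=j-z+2a+1$. Then $j'\ge18a$, and $j'\le|B'|-20a$ by~\eqref{eq:z}. Also, at least $j'+2b$ vertices of $A$ lie outside $Z\cup R\cup V(Q)$. Hence Lemma~\ref{l:res} gives an $x$--$y$ path on $2j'$ vertices which meets $Q$ only at its ends. The two paths form a cycle of length $2j'+2(z-2a)-2=n_2$ in $G_2$, a contradiction.

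\smallskip
\emph{Case} (ii). Here $n_1$, $|A|$, and $|B|$ all equal $N/2+O(\delta N)$. Moreover, $n_2=2j+1$, where $j\le3N/8+O(\delta N)$ by~\eqref{eq:N}. In $G_2$, take a reserve $R_1$ of $(B',A)$ and a reserve $R_2$ of $(B'\setminus R_1,A\setminus R_1)$. Put $A^*=A\setminus(R_1\cup R_2)$ and $B^*=B'\setminus(R_1\cup R_2)$. These two sets cover all but at most $73b$ vertices of $G$.

No vertex $v$ has $G_2$-neighbors in both $A^*$ and $B^*$. Otherwise, using a reserve which does not contain $v$, we could join these neighbors by a path on $2j$ vertices avoiding $v$, and close a copy of $C_{n_2}$. So for one set $Y\in\{A^*,B^*\}$, the set $U$ of vertices with no $G_2$-neighbor in $Y$ has at least $N/2\ge n_1+a$ elements. Since $(B^*,A^*)$ is $(a,b)$-joined, fewer than $b$ of them lie in the other set, and thus $|U\setminus Y|\le74b$.

By Theorem~\ref{thm:PS}, there are disjoint $Z,T\subseteq U$, of sizes $a$ and $75b$, with no edge of $G_1$ between them. Then $|T\cap Y|\ge b$, and there is no edge of either color between $Z$ and $T\cap Y$. This contradicts~\eqref{eq:unif}.
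\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $n\le r(C_n,C_\ell)\le2n$. For the upper bounds, apply Theorem~\ref{thm:main3} with $m=\lceil\eta n\rceil$. Then $m-1\le\eta\,r(C_n,C_\ell)$, $n/m\le1/\eta$, and $L^2\le\log^2(2/\eta)=O(1/\eta)$. If $\eta>1/3$, the lower bounds follow from $e(G)\ge n$. Otherwise they follow from Theorem~\ref{thm:main3} with $m=\lfloor2\eta n\rfloor+1\le3\eta n$.
\end{proof}

To get the explicit coefficient $18$ in Theorem~\ref{thm:main2}, we use a lemma of Bednarska-Bzd\k{e}ga and {\L}uczak \cite[Section~5]{BL}.

\begin{lemma}\label{l:BL}
Let $d\ge2$, and let $G$ be a graph on $N$ vertices whose edges are colored blue and red. Suppose that $G$ has a set $K$ of at least $10d+4s$ vertices, each adjacent to all other vertices, and that $V(G)\setminus K$ can be partitioned into $s$ blue paths, possibly trivial. Then $G$ contains a red $C_{2d}$ or a blue $C_{N-d+1}$.
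\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We have $r(C_n,C_{2d})=n+d-1$, so the lower bound follows from Lemma~\ref{l:log} with $b=d$.

If $n\le22d$, then $K_{n+d-1}$ has at most $18dn$ edges. Otherwise let $n'=n-19d+1>3d$. Theorem~\ref{thm:main3} with $m=d$ gives a graph $F\to(C_{n'},C_{2d})$ with $n'+2d-2$ vertices and $O(n\log^2(n/d))$ edges. Add $18d$ new vertices, adjacent to each other and to all of $F$. The resulting graph has $n+d-1$ vertices and at most $18dn$ new edges. In a coloring with no red $C_{2d}$, the graph $F$ contains a blue $C_{n'}$, so its vertices can be partitioned into $2d-1$ blue paths. Lemma~\ref{l:BL} now gives a blue $C_n$.

Finally, $r(P_n,P_4)=r(C_n,C_4)=n+1$ for $n\ge6$ (see~\cite{GG} for paths). By Lemma~\ref{l:log} with $b=2$, and Theorem~\ref{thm:main3} with $m=1$,
\[
\frac n{32}\log\frac n4\le r^*(P_n,P_4)\le r^*(C_n,C_4)=O(n\log n)\,.\qedhere
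\]
\end{proof}

\section{Final remarks}

Theorem~\ref{thm:main3} determines $\hat r_m(C_n,C_\ell)$ up to a constant factor when $\ell$ is odd, when $\ell$ is bounded, and when $\ell\ge mL^2$. For the remaining even $\ell$ our bounds may differ by a factor of order $\min\{\ell,L\}$. The loss occurs in Lemma~\ref{l:gadget}, where we pay for every possible position of the vertices passed up the tree. We do not know whether it can be avoided.

\begin{prob}\leavevmode
\begin{enumerate}
\item[(i)] What is the order of $\hat r_m(C_n,C_{2d})$ for $d\le m\le n$? It lies between $n\log(2n/m)$ and $n\log^2(2n/m)$.
\item[(ii)] How large must $d=d(n)$ be for $r^*(C_n,C_{2d})=O(dn)$ to hold? By Theorem~\ref{thm:main2}, $d=\Omega(\log n)$ is necessary and $d=\Omega(\log^2n)$ is sufficient.
\end{enumerate}
\end{prob}

Our arguments also do not settle the questions of~\cite{BL} on the exact and the asymptotic value of $r^*(C_n,C_{2d})$ for large $d$.

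\end{document}
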